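# Uniqueness of the Charged Vortex in the Abelian Higgs Model with Chern-Simons Term

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the abelian Higgs model with both Maxwell and Chern-Simons (CS) terms has exactly one rotationally symmetric charged vortex for each winding number, at all values of the Higgs and CS couplings. No sign or monotonicity condition is imposed on the fields. The solution is monotone and has the least energy among the symmetric configurations that obey Gauss' law. The main step is to show that the energy of the gauge field is convex under displacements of the Higgs profile in $\log r$. We also obtain bounds on the energy that hold to all orders in the CS coupling. For $\lambda\ge1$ we show that the symmetric $n$-vortex is always heavier than $n$ unit vortices.

## 1 INTRODUCTION

The vortices of Abrikosov [1] and of Nielsen and Olesen [2] carry flux but no charge. Julia and Zee [3] observed that finiteness of the energy forbids a charge in the abelian Higgs model. In 1986 Paul and Khare [4] found that a CS term removes this obstruction. Their vortex is the main subject of Khare's review [5], where its profile is described on the basis of expansions at small and large radius. Its existence was proved in 2009 by Chen, Guo, Spirn and Yang [6].

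The next question is whether the winding number and the couplings determine the vortex. Even the neutral case took a long time. Berger and Chen [7] proved existence, and Alama, Bronsard and Giorgi [8] proved uniqueness at large Higgs coupling. Uniqueness at all couplings was obtained only in 2026, by Murakami [9]. His proof uses a lattice inequality for a positive local energy. With the CS term the action is indefinite, and solving Gauss' law makes the energy nonlocal. We know of no earlier uniqueness theorem for the Paul-Khare vortex. Here we prove one for all parameters.

A second question concerns the interaction of superimposed vortices. Jacobs, Khare, Kumar and Paul [10] found that a small CS coupling $\delta$ raises the energy by $n^2\delta^2/4+O(\delta^4)$ and so adds to the repulsion. Larger couplings have been studied by variational and numerical methods [10, 11]. We give inequalities that hold for every $\delta$.

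Three ideas are borrowed. Displacement convexity is due to McCann [12], and Carlen et al. [13] used it to prove uniqueness of monotone fronts. Lemma 3 is a gradient estimate of Modica's type [14]. The comparison of $f'$ with $gf/r$ in Sec. 7 follows Gustafson and Sigal [15]. The estimates for the Maxwell-CS field in Secs. 4 and 5 are the new part.

The paper is arranged as follows. Sec. 2 states the results. Sec. 3 treats the gauge field in a given Higgs background. In Sec. 4 we show that every solution is monotone, and in Sec. 5 we prove the convexity. Uniqueness is deduced in Sec. 6, and the energy inequalities in Sec. 7.

## 2 Charged Vortex Solutions

The Lagrangian is

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12|(\partial_\mu+ieA_\mu)\phi|^2-C_4(|\phi|^2-C_0^2)^2+\tfrac{\mu}{4}\epsilon_{\mu\nu\lambda}A^\lambda F^{\mu\nu}.
$$

Put $\lambda^2=8C_4/e^2$ and $\delta=\mu/eC_0$, and measure the radius $r$ in units of $1/eC_0$. In the $n$-vortex ansatz of [4, 5] one has $\phi=C_0f(r)e^{in\vartheta}$ and $A_0=C_0h(r)$, while $(n-g(r))/r$ gives the angular potential. The field equations become

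$$
g''-\frac{g'}r-f^2g=\delta rh',\qquad h''+\frac{h'}r-f^2h=\frac{\delta g'}r, \tag{2.1}
$$

$$
f''+\frac{f'}r=\Big(\frac{g^2}{r^2}-h^2\Big)f-\frac{\lambda^2}2f(1-f^2). \tag{2.2}
$$

The second equation in (2.1) is Gauss' law. By a *vortex* we mean any real $C^2$ solution on $(0,\infty)$ such that

$$
(f,g,h)\to(0,n,\beta)\quad(r\to0),\qquad (f,g,h)\to(1,0,0)\quad(r\to\infty), \tag{2.3}
$$

where $\beta$ is finite but not prescribed. In units of $\pi C_0^2$ the energy is

$$
\mathcal E=\int_0^\infty\Big[f'^2+V+\frac{g'^2}{r^2}+h'^2+f^2\Big(\frac{g^2}{r^2}+h^2\Big)\Big]r\,dr,\qquad V=\frac{\lambda^2}4(1-f^2)^2 .
$$

**Theorem 1.** *For all $n\ge1$, $\lambda>0$ and $\delta>0$ there is exactly one vortex. It satisfies $0<f<1$ and $f'>0$. The functions $g$ and $h$ are positive and strictly decreasing, with $h<g/r$ and $h\le\delta g/2$. The vortex minimizes $\mathcal E$ among the configurations that satisfy (2.3) and Gauss' law.*

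Write $\mathcal E_n(\lambda,\delta)$ for its energy, and $\mathcal E_n(\lambda,0)$ for that of the neutral vortex.

**Theorem 2.** *For all $n\ge1$, $\lambda>0$ and $\delta>0$,*

$$
\mathcal E_n(\lambda,0)<\mathcal E_n(\lambda,\delta)<\mathcal E_n(\lambda,0)+\tfrac14n^2\delta^2 . \tag{2.4}
$$

*If $\lambda\ge1$, then $\mathcal E_n(\lambda,\delta)/n$ is strictly increasing in $n$. In particular $\mathcal E_n>n\mathcal E_1$ for $n\ge2$.*

We add three remarks.

(i) Negative $\delta$ or $n$ reduces to the above by $h\to-h$ or $(g,h)\to(-g,-h)$. Together with [9], Theorem 1 therefore covers all couplings.

(ii) The proofs allow any real $n\ge1$. This is used in Sec. 7.

(iii) Both theorems concern static fields within the symmetric ansatz. We make no claim about nonsymmetric solutions or about vortices at finite separation.

## 3 Some Properties of the Gauge Field

We use the notation

$$
\rho=f^2,\quad a=\frac gr,\quad B=-\frac{g'}r,\quad E=-h',\quad p=B+\delta h,\quad q=\delta g+rE,\quad U=a^2-h^2 .
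$$

Equations (2.1) then read

$$
g'=-rB,\quad h'=-E,\quad B'=\delta E-\rho a,\quad (rE)'=\delta rB-r\rho h, \tag{3.1}
$$

so that $p'=-\rho a$ and $q'=-r\rho h$. In this section $\rho$ is any member of the class $\mathcal R$ of bounded measurable functions $\rho\ge0$ that have a positive limit $\rho_\infty$ at infinity and satisfy $\int_0^1\rho\,dr/r<\infty$.

**The Linear Problem:** The function $F=gp+rhE=r(aB+hE+\delta ah)$ obeys

$$
F'=-r(B^2+E^2+\rho a^2+\rho h^2). \tag{3.2}
$$

**Lemma 1.** *For $\rho\in\mathcal R$ and $\delta\ge0$, the system (3.1) has a unique solution with $g(0)=n$, with $h$ bounded, and with $g,h\to0$ at infinity. At the origin $B=O(1)$ and $E=O(r)$. At infinity all the fields decay exponentially. The solution is continuous in the norm (3.3) below with respect to $\delta$. It is also continuous under bounded pointwise convergence of $\rho$, provided that $\rho\ge c>0$ on a fixed half-line $[R,\infty)$.*

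*Proof.* Consider any such solution. Since $\rho a$ is integrable at $0$, both $p$ and $B$ are bounded there. The function $rE=q-\delta g$ has a limit at $0$, which vanishes because $h$ is bounded. Hence $E=O(r)$.

At infinity, $a,h\to0$ implies $B,E\to0$ by interpolation. The coefficient matrix for $(a,h,B,E)$ tends to a constant matrix with eigenvalues $\pm\nu_+$ and $\pm\nu_-$, where

$$
\nu_\pm=\sqrt{\rho_\infty+\delta^2/4}\pm\delta/2>0 .
$$

Bounded solutions of such a system decay exponentially [16]. Uniqueness follows by integrating (3.2) for the difference of two solutions.

For existence, consider the bilinear form

$$
\int_0^\infty\Big[\frac{g'\hat g'+\rho g\hat g}r+r(h'\hat h'+\rho h\hat h)+\delta(h'\hat g+g'\hat h)\Big]dr
$$

on pairs whose first component vanishes at $0$, with the squared norm

$$
\int_0^\infty\Big(\frac{g'^2}r+rh'^2\Big)dr+\int_R^\infty\Big(\frac{g^2}r+rh^2\Big)dr . \tag{3.3}
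$$

The form is bounded. It is coercive, because on the diagonal the $\delta$-term is $\delta\int(gh)'=0$. Subtract from $g$ a cutoff function equal to $n$ near $0$. The Lax-Milgram theorem then gives a solution, and coercivity gives the continuity statements. Finally $p$ is bounded and

$$
-\Delta h+(\rho+\delta^2)h=\delta p \tag{3.4}
$$

in the plane, so $h$ is bounded. ∎

By (3.2), the energy of the gauge field is

$$
W[\rho]:=\int_0^\infty(B^2+E^2+\rho a^2+\rho h^2)\,r\,dr=np(0).
$$

For the same reason $F>0$. Take two solutions, with data $(\rho_0,\delta_0)$ and $(\rho_1,\delta_1)$. Integrating the derivative of $g_0p_1-g_1p_0-r(h_0E_1-h_1E_0)$ gives

$$
W_1-W_0=\int_0^\infty\big[(\rho_1-\rho_0)(a_0a_1-h_0h_1)+(\delta_1-\delta_0)(B_0h_1+B_1h_0)\big]r\,dr. \tag{3.5}
$$

Thus the first variation of $W$ with respect to $\rho$ is $rU$.

**Signs of the Fields:** From now on $\delta>0$. The equations for $(g,-B,-rE,h)$ have nonnegative coefficients. Therefore

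$$
\text{the set }\{g\ge0,\ h\ge0,\ B\le0,\ E\le0\}\text{ is invariant as }r\text{ increases.} \tag{3.6}
$$

**Lemma 2.** *For $\rho\in\mathcal R$ the following hold on $(0,\infty)$.*

(i) *$g,h,p,q>0$.*

(ii) *$B$ and $E$ are never both nonpositive. If $E>0$, then $B+E>0$.*

(iii) *$h\le\delta g/2$ and $h<a$.*

*Proof.* (i) We have

$$
-\Big(\frac{g'}r\Big)'+\frac{\rho g}r=\frac{\delta(q-\delta g)}r,\qquad h'=\frac{\delta g-q}r .
$$

Multiply these by $g^-=\min(g,0)$ and $q^-=\min(q,0)$ respectively, and use $q'=-r\rho h$. Since $g(0)=n$ and $q(0)=\delta n$ are positive, integration gives

$$
\int\frac{(g^{-\prime})^2+\rho(g^-)^2}r\,dr+\int_{q<0}r\rho h^2\,dr+\int\frac{(q-\delta g)(q^--\delta g^-)}r\,dr=0 .
$$

Each term is nonnegative, so $g\ge0$. Then $p=\int_r^\infty\rho a\ge0$, and $h\ge0$ by (3.4). As $q(0)\neq0$, $h$ does not vanish identically. The strong maximum principle now gives $h>0$, hence $q>0$, and then $g>0$ and $p>0$.

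(ii) If $B,E\le0$ at some point, then (3.6) prevents $g$ from decaying. Next,

$$
(B+E)'=\delta(B+E)-E/r-\rho(a+h).
$$

Suppose $E>0\ge B+E$ at some point. While $B+E\le0$, the first assertion keeps $E$ positive, and so $B+E$ decreases strictly. This contradicts its decay.

(iii) Put $\ell=\delta g/2-h$. Then

$$
\ell'=E-\tfrac12\delta rB,\qquad (r\ell')'=r\rho\ell-\tfrac12\delta^2r^2E .
$$

By (ii), $\ell'\ge0$ implies $E>0$. So $(r\ell')'<0$ wherever $\ell<0\le\ell'$.

Let $(r_0,r_1)$ be a maximal interval on which $\ell<0$. Since $\ell\to0$ at $r_1$, there is a point $r_2$ in it with $\ell'(r_2)>0$. It follows that $r\ell'\ge r_2\ell'(r_2)>0$ on $(r_0,r_2)$. This is impossible if $r_0>0$, because then $\ell(r_0)=0$. It is also impossible if $r_0=0$, because $r\ell'\to0$ there. Hence $\ell\ge0$.

It follows that $b=a-h$ is positive for $r<2/\delta$. Moreover

$$
b''+\Big(\frac1r+\delta\Big)b'-\rho b=\Big(\frac1{r^2}-\frac\delta r\Big)a . \tag{3.7}
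$$

The right side is negative for $r>1/\delta$. The maximum principle gives $b>0$ there as well. ∎

With $y=h/a$ we have shown that

$$
U>0,\qquad 0<y<1,\qquad 2y\le\delta r. \tag{3.8}
$$

## 4 Monotonicity of the Higgs Field

Let $(f,g,h)$ be any vortex. We do not assume that $f$ is positive.

In the variable $t=\log r$, equation (2.2) reads $f_{tt}=(n^2+o(1))f$ near the origin. Comparison with $r^{1/2}$ gives $f=O(r^{1/2})$. Hence $\rho\in\mathcal R$ and Sec. 3 applies. In particular $g=n+O(r^2)$, so that $f_{tt}=(n^2+O(r^2))f$. Therefore

$$
f\sim cr^n,\qquad f'\sim ncr^{n-1}\qquad(r\to0) \tag{4.1}
$$

with $c\ne0$. At infinity $U$ decays exponentially, and by (2.2) and the maximum principle so do $1-f$ and $f'$. The zeros of $f$ in $(0,\infty)$ are simple and finite in number.

**Lemma 3.** *For all $r>0$ we have $\int_r^\infty xU\rho'\,dx\ge0$.*

*Proof.* Equation (2.2) gives $(f'^2-V)'=U\rho'-2f'^2/r$. Hence

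$$
\mathcal M(r):=\int_r^\infty U\rho'\,dx=V-f'^2+2\int_r^\infty\frac{f'^2}x\,dx .
$$

The function $\mathcal M$ decreases near $0$ and tends to zero at infinity. If it took a negative value, it would have a negative interior minimum, at which $ff'=0$. Where $f'=0$, the formula gives $\mathcal M\ge0$. Where $f=0$, $\mathcal M$ has a strict local maximum. So $\mathcal M\ge0$, and the integral in the lemma equals $r\mathcal M+\int_r^\infty\mathcal M\ge0$. ∎

**Lemma 4.** *$U'<0$ on $(0,\infty)$.*

*Proof.* From (3.1),

$$
(B^2-E^2-\rho U)'=\frac{2(E^2+\rho a^2)}r-U\rho' . \tag{4.2}
$$

Put $\mathcal N=B^2-E^2-\rho U+F/r^2$. Equations (3.2) and (4.2) give $(r\mathcal N)'=-rU\rho'-F/r^2$. Lemma 3 and $F>0$ then show that $\mathcal N>0$. Written out, this is

$$
\rho b(a+h)<(B+E)(B-E)+\frac{(a+h)(B+E)+b(B-E)}{2r}+\frac{\delta ah}r . \tag{4.3}
$$

The function $j=b/2r-b'$ is positive near $0$. Suppose it has a first zero. Since $b'=E-B-a/r$, at that point

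$$
r(E-B)=\tfrac12a(3-y)>0 .
$$

Lemma 2(ii) gives $E>0$ and $B+E>0$ there. At the same point, (3.7) and (4.3) become

$$
\frac{r^2j'}a=-\frac{3+y}4+\frac{\delta r(3-y)}2-\frac{r^2\rho b}a,
$$

$$
(1+y)\frac{r^2\rho b}a<-\frac{(1-y)r(B+E)}a-\frac{(1-y)(3-y)}4+\delta ry .
$$

Combining these and using (3.8), we find

$$
(1+y)\frac{r^2j'}a>-2y+\frac{\delta r(3-y^2)}2\ge y(1-y^2)>0 .
$$

This cannot happen at a first zero. Hence $b'/b<1/2r$ everywhere.

Where $E>0$, we have $(a+h)'=-a/r-(B+E)<-(a+h)/2r$. So $U=b(a+h)$ has negative derivative. Where $E\le0$, we have $B>0$, and $U'=-2(a^2/r+aB-hE)<0$ directly. ∎

**Lemma 5.** *$0<f<1$ and $f'>0$ on $(0,\infty)$.*

*Proof.* Let $r_1\ge0$ be the last zero of $f$. Write (2.2) as $(rf')'=rf\Psi$, where

$$
\Psi=U-\tfrac12\lambda^2(1-f^2),\qquad \Psi'=U'+\lambda^2ff' .
$$

If $f'$ had a first zero beyond $r_1$, then $\Psi\le0$ there. By Lemma 4, $f'$ and $\Psi'$ would be negative from then on. This contradicts $\Psi\to0$. So $f'>0$ on $(r_1,\infty)$.

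Suppose $r_1>0$, and let $r_0<r_1$ be the nearest zero of $f'$ to its left. Put $\Phi(\rho)=V+U(r_1)\rho$. Then

$$
(f'^2-\Phi)'=(U-U(r_1))\rho'-2f'^2/r<0\qquad(r>r_0),
$$

because $U-U(r_1)$ and $\rho'$ have opposite signs on each side of $r_1$. The minimum of $\Phi$ over $\rho\ge0$ lies in $[0,1)$, so $\rho$ takes the minimizing value at some $r_*\ge r_1$. But then $f'^2-\Phi$ is at least as large at $r_*$ as at $r_0$, a contradiction. ∎

We now have $\Delta(1-f)\le\lambda^2(1-f)$. Comparison with the Bessel function $K_0(\lambda r)$ supplies a lower bound, so that for large $r$

$$
e^{-Cr}\le1-f\le e^{-cr} \tag{4.4}
$$

with positive constants $c$ and $C$.

## 5 Convexity of the Gauge Field Energy

In this section $\rho$ is a staircase,

$$
\rho=\sum_{j=1}^Nc_j\mathbf 1_{[r_j,\infty)},\qquad c_j>0,\qquad 0<r_1<\dots<r_N .
$$

**Proposition 6.** *For fixed $c_j$, the energy $W$ is a convex function of $(\log r_1,\dots,\log r_N)$.*

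The proof takes up the rest of the section. On each step the fields are combinations of Bessel functions and elementary terms. The matching conditions are uniquely solvable by Lemma 1, so their coefficients depend smoothly on the $r_j$.

**Hyperbolic Variables:** By (3.8) we may write

$$
a=\sqrt U\cosh\theta,\qquad h=\sqrt U\sinh\theta,\qquad B=\gamma a+\alpha h,\qquad E=\alpha a+\gamma h .
$$

Thus $y=\tanh\theta$, $\gamma U=aB-hE$ and $\alpha U=aE-hB$. Put

$$
u=rU,\qquad s=\frac{\cosh2\theta}r,\qquad \sigma=\frac{\sinh2\theta}r,\qquad \Lambda=\delta+2\alpha,\qquad w=\Lambda-\sigma .
$$

Differentiation using (3.1) gives

$$
\theta'=\frac\sigma2-\alpha,\qquad \frac{u'}u=-(s+2\gamma),\qquad \alpha'=\gamma w,\qquad \gamma'=\gamma^2+\alpha^2+\delta\alpha+s\gamma-\rho . \tag{5.1}
$$

We shall also use

$$
w=\delta-2\theta',\quad s'=2\theta'\sigma-\frac sr,\quad \sigma'=2\theta's-\frac\sigma r,\quad s-y\sigma=\frac1r,\quad \sigma-ys=\frac yr .
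$$

The behaviour at both ends is explicit. For $r<r_1$,

$$
a=n/r-CI_1(\delta r),\qquad h=C'-CI_0(\delta r).
$$

So $\theta$ and $\gamma$ are smooth and odd at the origin, $\alpha=O(r^2)$, and $u\sim n^2/r$. For $r>r_N$,

$$
(a,h)=C_-\big(K_1(\nu_-r),K_0(\nu_-r)\big)+C_+\big(K_1(\nu_+r),-K_0(\nu_+r)\big),
$$

where $C_->0$ because $a,h>0$. Hence $U\sim\text{const}\cdot r^{-2}e^{-2\nu_-r}$. The functions $\theta,\alpha,\gamma$ and their derivatives grow at most polynomially.

From (5.1),

$$
(uw)'=-u(sw+\sigma')=-u(\delta s-\sigma/r).
$$

This is negative, since $\sigma/s<2y\le\delta r$. As $uw\to0$ at infinity, we obtain $w>0$.

**A Maximum Principle:** Define

$$
\mathcal H\psi=-u^{-1}(u\psi')'+(\Lambda w+s')\psi .
$$

**Lemma 7.** *Let $\psi$ be continuous and piecewise smooth. Assume that it is smooth and odd at the origin, and that $\psi,\psi'$ grow at most polynomially. If $\mathcal H\psi$ is a nonzero nonnegative measure, then $\psi>0$ and $\psi'+w\psi\ge0$.*

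*Proof.* The function $\psi_*=a/U$ satisfies $\psi_*'/\psi_*=\gamma+s-y\alpha$. Using (5.1) and $y'=y/r-(1-y^2)\alpha$, we find

$$
\mathcal H\psi_*=\big[\rho+w(\delta+\alpha+y\gamma)\big]\psi_*=(\rho+wq/g)\psi_* .
$$

Hence $\zeta=\psi/\psi_*$ obeys

$$
-(r\cosh^2\!\theta\,\zeta')'+r\cosh^2\!\theta\,(\rho+wq/g)\,\zeta=u\psi_*\mathcal H\psi .
$$

The potential here is positive, $\zeta'(0)=0$ and $\zeta(\infty)=0$. The strong maximum principle gives $\zeta>0$.

For $\eta=\psi'+w\psi$ a direct computation gives

$$
(u\eta)'-w\,u\eta=-u\mathcal H\psi-u(\delta+1/r)(s-\sigma)\psi\le0 .
$$

Since $w>0$ and $u\eta\to0$ at infinity, $\eta\ge0$. ∎

Differentiating the last equation of (5.1) gives the identity

$$
\mathcal H\gamma=\rho' . \tag{5.2}
$$

Therefore $\gamma>0$. It follows that $\alpha>0$, and then $B,E>0$. Further,

$$
\theta''=s\theta'-\gamma w-\sigma/2r<s\theta' .
$$

If $\theta'$ were ever nonpositive, it would be negative and decreasing from then on, and $\theta$ would turn negative. So $\theta'>0$ and $y'>0$.

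**Response to a Point Source:** Fix $k$, and let $\pi$ be the unit point mass at $r_k$. A dot denotes the linear response to $\dot\rho=\pi$ at fixed $n$. Equivalently, it is the derivative with respect to $r_k$ divided by $-c_k$. The functions $\dot g$ and $\dot h$ are continuous, while $\dot B$ and $\dot E$ jump by $-a$ and $-h$ at $r_k$. Put

$$
\psi=\dot\theta,\qquad X=-\frac{\dot U}{2U},\qquad Y=X-y\psi=-\frac{\dot g}g,\qquad \Pi=\Lambda X-\dot\alpha .
$$

By the Bessel forms, $\psi$ is smooth and odd at the origin, and $X,\Pi=O(r^2)$ there. At infinity all these functions and their derivatives grow at most polynomially, and $Y$ is bounded.

The linearization of (5.1) is

$$
\psi'=s\psi-\dot\alpha,\qquad X'=\dot\gamma+\sigma\psi,\qquad \dot\alpha'=w\dot\gamma-2\gamma\psi',
$$

$$
\dot\gamma'=(s+2\gamma)\dot\gamma+\Lambda\dot\alpha+2\gamma\sigma\psi-\pi .
$$

With $m=u(\dot\gamma+\Lambda\psi)=u(X'+w\psi)$, these equations give

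$$
m'=-u\pi,\qquad \mathcal H\psi=\frac{wm}u,\qquad \Pi'=\frac{\sigma m}u+2\gamma(wX+\psi'). \tag{5.3}
$$

In particular $m=u(r_k)$ for $r<r_k$, and $m=0$ for $r>r_k$.

**Lemma 8.** *$\psi>0$, $\Pi\ge0$ and $Y>0$. Consequently $X>0$.*

*Proof.* Lemma 7 and (5.3) give $\psi>0$ and $\psi'+w\psi\ge0$. Since $\Lambda X=\Pi+s\psi-\psi'$, we have

$$
\Lambda(wX+\psi')=w\Pi+w(s-\sigma)\psi+\sigma(\psi'+w\psi)\ge w\Pi .
$$

Thus $\Pi'\ge(2\gamma w/\Lambda)\Pi$. As $\Pi(0)=0$, it follows that $\Pi\ge0$.

Next,

$$
Y'=y\Lambda Y+\frac mu-y\Pi-\Big[(1-y^2)w+y'+\frac yr\Big]\psi .
$$

For $r>r_k$ this gives $Y'<y\Lambda Y$, and $y\Lambda\ge\delta y(r_k)$. If $Y$ were nonpositive anywhere on $[r_k,\infty)$, it would tend to $-\infty$. So $Y>0$ there.

Suppose now that $Y(r_0)=0$ for some $0<r_0<r_k$. Then $\dot g(r_0)=0$, and

$$
\kappa:=\dot h(r_0)=a(1-y^2)\psi\big|_{r_0}>0 .
$$

On $(0,r_0)$ put $G=\dot g$, $H=\dot h-\kappa$ and $P=\dot p-\delta\kappa$. These satisfy

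$$
P'=-\frac{\rho G}r,\qquad G'=-r(P-\delta H),\qquad -(rH')'+r\rho H+\delta r(\delta H-P)=-r\rho\kappa,
$$

with $G(0)=G(r_0)=H(r_0)=0$. Multiply the second equation by the positive part $P^+$ and the third by $H^+$. Integration over $(0,r_0)$ gives

$$
\int_{P>0}\frac{\rho G^2}r\,dr+\int r\big[(H^{+\prime})^2+\rho(H^+)^2\big]dr+\int r(P-\delta H)(P^+-\delta H^+)\,dr\le0 .
$$

Hence $H\le0$, and then $P\le0$. It follows that $\dot B(r_0)=P(r_0)\le0$ and $\dot E(r_0)=-H'(r_0)\le0$.

So at $r_0$ the dotted fields lie in the set (3.6). They remain in it, because the jumps of $\dot B$ and $\dot E$ at $r_k$ are negative. Then $\dot h\ge\kappa$ for all $r>r_0$, which contradicts its decay. Thus $Y$ has no zero. ∎

**The Basic Identity:** Put

$$
\sigma_0=\frac{\sinh^2\theta}r,\qquad \omega=\theta'-\frac y{2r}.
$$

These satisfy $\sigma_0'=\sigma\omega$ and $\omega'=s\omega-\gamma w-y'/2r$. From (5.2), (5.3) and the formula for $(uw)'$,

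$$
\big[u(\gamma'X+\gamma w\psi)-m\gamma\big]'=u\big[\gamma\pi-\rho'X+\gamma(w\Pi+s'X-\sigma'\psi)\big].
$$

From (5.3) and $wX+\psi'=\Pi-(\sigma X-s\psi)$,

$$
\big[u\omega\Pi-m\sigma_0\big]'=u\Big[\sigma_0\pi-\Big(\gamma w+\frac{y'}{2r}\Big)\Pi-2\gamma\omega(\sigma X-s\psi)\Big].
$$

We add these two equations and use

$$
s'X-\sigma'\psi-2\omega(\sigma X-s\psi)=\frac{(y\sigma-s)X+(\sigma-ys)\psi}r=-\frac Y{r^2}.
$$

The result is

$$
\big[u(\gamma'X+\gamma w\psi+\omega\Pi)-m(\gamma+\sigma_0)\big]'=u\Big[(\gamma+\sigma_0)\pi-\rho'X-\frac{y'\Pi}{2r}-\frac{\gamma Y}{r^2}\Big]. \tag{5.4}
$$

The point masses multiply only continuous functions, so (5.4) holds in the sense of measures. The bracket on the left is $O(r)$ at the origin and decays at infinity. By Lemma 8, the last two terms on the right are nonpositive.

Write $X_k$ for the response $X$ to the source at $r_k$. Integrating (5.4) gives

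$$
\sum_jc_ju(r_j)X_k(r_j)\le u(r_k)\,(\gamma+\sigma_0)(r_k). \tag{5.5}
$$

*Proof of Proposition 6.* Put $t_j=\log r_j$. By (3.5),

$$
\frac{\partial W}{\partial t_j}=-c_jr_j^2U(r_j). \tag{5.6}
$$

By (5.1), $(r^2U)'=-2r^2U(\gamma+\sigma_0)$. Differentiating (5.6) once more, we obtain

$$
\frac12\frac{\partial^2W}{\partial t_j\partial t_k}=r_jr_k\big(D_k\delta_{jk}-K_{jk}\big),
$$

where $\delta_{jk}$ is the Kronecker symbol and

$$
D_k=c_ku(r_k)(\gamma+\sigma_0)(r_k),\qquad K_{jk}=c_jc_ku(r_j)X_k(r_j).
$$

The matrix $K$ is symmetric because the Hessian is. Its entries are positive by Lemma 8. By (5.5), $D_k\ge\sum_jK_{jk}$. Hence for every real vector $v$,

$$
\sum_kD_kv_k^2-\sum_{j,k}K_{jk}v_jv_k\ge\frac12\sum_{j,k}K_{jk}(v_j-v_k)^2\ge0 .
$$

The domain $t_1<\dots<t_N$ is convex, and the proposition follows. ∎

## 6 Existence and Uniqueness

For a given $f$, put

$$
\mathcal K[f]=\int_0^\infty(f'^2+V)\,r\,dr,\qquad \mathcal E[f]=\mathcal K[f]+W[f^2].
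$$

**Existence:** For integer $n$ this is due to [6]. We include a short argument, which also covers real $n$ and $\delta=0$.

Minimize $\mathcal E[f]$ over radial $f\ge0$ with $1-f\in H^1(\mathbb R^2)$ and $\int_0^1f^2dr/r<\infty$. Along a minimizing sequence, $1-f$ is bounded in $H^1$. So $f$ is uniformly bounded away from the origin and tends to $1$ uniformly at infinity.

The bound on $\int g'^2dr/r$ gives $|g-n|\le Cr$. Therefore $\int_0^\varepsilon f^2dr/r$ is bounded for a fixed small $\varepsilon$. Since

$$
f(r)^2\le2\Big(\int_0^r\frac{f^2}x\,dx\Big)^{1/2}\Big(\int_0^rxf'^2\,dx\Big)^{1/2},
$$

$f$ is uniformly bounded near the origin too.

A subsequence converges locally uniformly on $(0,\infty)$ to an admissible limit. By Lemma 1 and lower semicontinuity, the limit is a minimizer. By (3.5), its Euler-Lagrange equation is (2.2), so it is a vortex.

For fixed $f$, the solution of (3.1) has the least energy among the pairs that obey Gauss' law. Indeed, for an admissible change $(\hat g,\hat h)$ the cross term in the energy is $-2\delta\int(h\hat g)'\,dr=0$. Replacing $f$ by $|f|$ does not change the energy. This proves the minimizing property in Theorem 1.

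**Uniqueness:** Let $f_0$ and $f_1$ belong to two vortices. By Lemma 5 we may define $R_i(z)$ for $0<z<1$ by $f_i(R_i(z))^2=z$. Put

$$
T_i=\log R_i,\qquad \xi=T_1-T_0 .
$$

By (4.1) and (4.4), $\xi$ is bounded.

Approximate $f_i^2$ from below by the staircase with steps of height $1/N$ at the points $R_i(j/N)$, $1\le j<N$. By Lemma 1 and (3.5), the gauge fields and $W$ converge as $N\to\infty$. For a staircase $B>0$, so $0<r^2U\le g^2\le n^2$.

By Proposition 6, the graph of $W$ lies above its tangent plane, whose slope is given by (5.6). Dominated convergence then yields

$$
W[f_1^2]\ge W[f_0^2]-\int_0^1R_0^2\,U_0(R_0)\,\xi\,dz . \tag{6.1}
$$

Regard $V$ as a function of $z$, so that $V_z=-\lambda^2(1-z)/2<0$. A change of variables gives

$$
\mathcal K[f_i]=\int_0^1\Big[\frac1{4zT_i'}-\frac12e^{2T_i}V_z\Big]dz .
$$

We have $1/T_1'\ge1/T_0'-\xi'/T_0'^2$. At $r=R_0(z)$ we also have $1/(4zT_0'^2)=(rf_0')^2$, and (2.2) gives

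$$
\frac d{dz}(rf_0')^2=R_0^2(U_0+V_z).
$$

Integrate by parts. There are no boundary terms, since $\xi$ is bounded and $rf_0'\to0$ at both ends. We obtain

$$
\int_0^1\frac{dz}{4zT_1'}\ge\int_0^1\frac{dz}{4zT_0'}+\int_0^1R_0^2(U_0+V_z)\,\xi\,dz . \tag{6.2}
$$

Adding (6.1), (6.2) and the potential term gives

$$
\mathcal E[f_1]-\mathcal E[f_0]\ge\frac{\lambda^2}4\int_0^1(1-z)R_0^2\,\big(e^{2\xi}-1-2\xi\big)\,dz .
$$

The right side is positive unless $\xi\equiv0$. The same argument applies with $f_0$ and $f_1$ interchanged. Hence $f_0=f_1$, and by Lemma 1 the gauge fields agree as well.

Finally, $g$ and $h$ are limits of the decreasing staircase fields. They are analytic and nonconstant on $(0,\infty)$, so they decrease strictly. The remaining inequalities are Lemmas 2 and 5. This proves Theorem 1. ∎

## 7 Charged Vortex-Vortex Interaction

**Dependence on the CS Coupling:** For any $\rho\in\mathcal R$, equations (3.1) give

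$$
\big[r^2(2aE-2hB+\delta U)\big]'=-2rh(2B+\delta h).
$$

The bracket equals $\delta n^2$ at the origin. Together with (3.5), this yields the exact relation

$$
\frac{\partial W}{\partial\delta}=2\int_0^\infty hB\,r\,dr=\frac{\delta n^2}2-\delta\int_0^\infty h^2\,r\,dr .
$$

Gauss' law gives $\delta\int hB\,r\,dr=\int(E^2+\rho h^2)\,r\,dr>0$. Thus $0<\partial W/\partial\delta<\delta n^2/2$ at fixed $\rho$.

Integrate this in $\delta$. The charged minimizer, used as a trial profile for the neutral problem, gives the lower bound in (2.4). The neutral minimizer, used for the charged problem, gives the upper bound. By [10], the constant $1/4$ cannot be lowered.

**Dependence on the Winding Number:** Let $\lambda\ge1$. For the vortex, put

$$
v=f'-af,\qquad d=B-h^2-\tfrac12\lambda^2(1-f^2).
$$

The field equations and Theorem 1 give

$$
v'+\Big(\frac1r+a\Big)v=fd,\qquad d'=fv+(\delta+2h)E+(\lambda^2-1)ff'\ge fv .
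$$

The function $v\exp\int_1^r(1/x+a)\,dx$ vanishes at the origin. If $v$ were positive somewhere, there would therefore be a point at which both $v$ and $d$ are positive. From that point on both would stay positive and $d$ would increase, contrary to $d\to0$. Hence $0<f'\le af$.

Equations (2.2) and (4.2) give the virial identity

$$
\big[r^2(B^2-E^2-\rho U+f'^2-V)\big]'=2r(B^2+\rho h^2-V).
$$

So $\int V\,r\,dr=\int(B^2+\rho h^2)\,r\,dr$, and therefore

$$
W-\mathcal K=\int_0^\infty(E^2+a^2f^2-f'^2)\,r\,dr>0 .
$$

At fixed $f$, the energy $W$ is proportional to $n^2$. Thus $\mathcal E_n$ is a minimum of affine functions of $n^2$, and is concave in $n^2$. It is continuous for $n\ge1$, and $d\mathcal E_n/dn=2W/n$ almost everywhere. Consequently

$$
\frac d{dn}\Big(\frac{\mathcal E_n}n\Big)=\frac{W-\mathcal K}{n^2}>0
$$

almost everywhere. Concavity makes $\mathcal E_n$ locally absolutely continuous, so $\mathcal E_n/n$ increases strictly. This proves Theorem 2. ∎
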